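\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{org}{Organization of the article}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfh}{\mathfrak h}
\newcommand{\mfk}{\mathfrak k}
\newcommand{\mft}{\mathfrak t}
\newcommand{\triv}{\operatorname{triv}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\CW}{\operatorname{CW}}
\numberwithin{equation}{section}

\begin{document}

\title{Localization of Cheeger-Simons invariants of Killing foliations}
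\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the localization formula of Goertsches, Nozawa and T\"oben from differential forms to differential characters. Under a Hamiltonian condition, which cannot be omitted, the resulting $\RR/\ZZ$-valued invariants of a Killing foliation are given by a formula on the closed leaves, up to torsion at finitely many explicit primes. For Killing flows we obtain an exact formula with no further hypothesis, and we determine when the closed orbits alone suffice. As an application we compute secondary characteristic numbers without trivializing any bundle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let $\F$ be a Killing foliation of dimension $p$ and codimension $q$ on a closed oriented manifold $M$, with structural algebra $\mfa$. Goertsches, Nozawa and T\"oben \cite{GNT} proved a version of the Atiyah-Bott-Berline-Vergne formula \cite{AB,BV} for $\F$. It expresses $\int_M\eta\wedge\sigma$, for a relatively closed $p$-form $\eta$ and an equivariant basic class $\sigma$, as an integral over the closed leaves. Lin and Sjamaar \cite{LS} extended the formula to other transverse isometric actions.

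These are results in real cohomology, and $\eta$ has to exist globally. For this reason the secondary characteristic numbers in \cite{GNT} require a trivialization of the normal or the canonical bundle. In general a Chern-Simons invariant is the value in $\RR/\ZZ$ of a differential character \cite{CS}, and it depends on integral cohomology. In this paper we localize such invariants.

There are several earlier approaches to topologically nontrivial Chern-Simons terms. Residue theorems \cite{BB,LP} compute them when the foliation extends, with singularities, over a manifold bounded by $M$. In supergravity, Colombo, Dimitrov, Martelli and Zaffaroni \cite{CDMZ} apply the formula of \cite{GNT} patch by patch on toric $5$-manifolds, and Benetti Genolini, Gaar, Gauntlett, Park and Sparks \cite{BGGPS} derive a fixed point formula for the action from a relative equivariant class. For circle actions, Liu and Ma \cite{LM} localize equivariant $\eta$-invariants to the fixed points, up to a rational function with integral coefficients. Our formulas use no bounding manifold and allow leaves of any dimension. They also hold modulo a ring of rational functions, but this ring is small enough for the invariant to be recovered.

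\subsection{Main result: a localization formula for differential characters}

By a theorem of Haefliger and Salem, $\F$ is transversely modelled on the orbits of an $r$-dimensional subspace $\mfh$ of the Lie algebra $\mft$ of a torus $T$ which acts on an orbifold $O$. We have $\mfa=\mft/\mfh$ and $H_\mfa(M,\F)=H_T(O;\RR)$. A closed leaf $L$ corresponds to a $T$-orbit whose isotropy algebra $\mft_L$ is complementary to $\mfh$.

Call a prime $\ell$ \emph{exceptional} if it divides the order of a local group of $O$, or if some stabilizer contains $(\ZZ/\ell)^{1+\dim\mfa}$. There are finitely many such primes. Let $\Lambda$ be obtained from $\ZZ$ by inverting them. For a set of variables $v$, let $\Lambda(v)$ be the ring of fractions $P/Q$, where $P\in\Lambda[v]$ and $Q\in\ZZ[v]$ is primitive, i.e., has coprime coefficients. By Gauss's lemma the constants in $\Lambda(v)$ are the elements of $\Lambda$. Thus a congruence modulo $\Lambda(v)$ determines an element of $\RR/\Lambda$. Coordinates on $\mft$ always refer to a basis of $\mft_\ZZ=\ker\exp$.

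We replace $\eta$ by a differential character $\hat\eta$ of degree $p+1$ which is \emph{relatively flat}: its curvature vanishes whenever $p$ of its arguments are tangent to $\F$. It pairs with $\sigma\in H^q_T(O;\Lambda)$ to give $\langle\hat\eta,\sigma\rangle\in\RR/\Lambda$. We assume that $\hat\eta$ is \emph{Hamiltonian} (Definition~\ref{def:ham}). This is automatic if $\hat\eta$ is given by a form, if $b_1(M)=0$, or if $\F$ is the flow of a Killing vector field. The number $\int_L\eta$ is then replaced by a rational function $l_L$ on the Grassmannian of $r$-planes in $\mft$, given by the value at $L$ of a moment map.

We state the result here for isolated closed leaves. The general case is Theorem~\ref{thm:main}.

\begin{thmintro}\label{intro:1}
Let $\hat\eta$ be relatively flat and Hamiltonian, and assume that the closed leaves of $\F$ are isolated. Let $u_1,\dots,u_r$ be a basis of $\mfh$, let $u_0\in\mft$ be generic, and let $v=(u_{r+1},\dots,u_{2r})$ be variable vectors in $\mft$. Then for every $\sigma\in H^q_T(O;\Lambda)$,
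\[
\langle\hat\eta,\sigma\rangle\equiv\sum_L\sum_{j=0}^r\,(l_{L,j}-l_{L,j-1})\,\frac{i_L^*\sigma}{e_L}(X_{L,j})\mod\Lambda(v).
\]
Here $L$ runs over the closed leaves, $e_L$ is the equivariant Euler class of the normal bundle, $X_{L,j}$ spans $\mft_L\cap\operatorname{span}(u_j,\dots,u_{j+r})$, $l_{L,j}=l_L(u_{j+1}\wedge\dots\wedge u_{j+r})$ for $j\ge0$, and $l_{L,-1}=0$.
\end{thmintro}

If $\hat\eta$ is given by a form $\eta$, then $l_L$ is the constant $\int_L\eta$. Only the terms with $j=0$ remain, and we recover the formula of \cite{GNT} in degree $q$ (Remark~\ref{rem:GNT}).

It is natural to ask for a formula on the closed leaves which holds in $\RR/\ZZ$ for every $\F$ and every relatively flat $\hat\eta$. There is none. On foliations without closed leaves we find a nonzero invariant of order $\ell$, for an exceptional prime $\ell$ (Example~\ref{ex:torsion}), and an irrational invariant of a non-Hamiltonian character (Example~\ref{ex:nonham}).

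\subsection{An exact formula for Killing flows}

For flows we can compute what the exceptional primes contribute; for $p>1$ we do not have such a formula. Let $\F$ be the orbit foliation of a nowhere vanishing Killing field $b$ on $M^n$, and let $T$ be the closure of its flow. Let $C$ be the union of the closed orbits, and $M_\ell$ the fixed set of $T[\ell]=\{g\in T\mid g^\ell=1\}$. The remaining notation is explained in Section~\ref{sec:flows}.

\begin{thmintro}\label{intro:2}
Let $\tilde c$ be an equivariant $\RR/\ZZ$-valued character on $M$ of degree $n+1+2i$, $i\geq0$, whose equivariant curvature $c$ takes values in basic forms. Then in $\RR(\mft)/\ZZ(\mft)$, with $v$ the variable in $\mft$,
\[
\int_M\tilde c=\int_C\frac{\theta_v}{d\theta_v-1}\wedge\frac{c(v)}{e(\nu C)(v)}+\sum_{\ell\text{ prime}}\int_{M_\ell}\frac{c_\ell}{e(\nu M_\ell)}.
\]
Here $\theta_v$ is an invariant $1$-form with $\theta_v(v)=1$, and $c_\ell$ is an $\ell$-primary class determined by the integral class of $\tilde c$. The last sum vanishes for all $\tilde c$ if and only if all $M_\ell$ are empty.
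\end{thmintro}

\subsection{Application: secondary classes without framings}

An integral characteristic polynomial $\varphi$ of cohomological degree $q+2$ defines a Cheeger-Simons class $\hat\varphi(\F)\in H^{q+1}(M;\RR/\ZZ)$ of the normal bundle. For a transversely K\"ahler foliation with $q=2m$ we may use Chern classes, and $\varphi=c_1^{m+1}$ gives the Bott class.

\begin{thmintro}\label{intro:3}
\begin{enumerate}
\item If the Killing foliation $\F$ has no closed leaf, then $\hat\varphi(\F)$ has finite order.
\item Let $\F$ be a transversely K\"ahler Killing flow on $M^{2m+1}$ with finitely many closed orbits, and assume that all $M_\ell$ are empty. Write $\varphi$ as a polynomial of degree $m+1$ in the Chern roots. Then
\[
\hat\varphi(\F)[M]\equiv\sum_L\frac{\varphi(\alpha^L_1,\dots,\alpha^L_m)}{\alpha^L_1\cdots\alpha^L_m}\left(\frac b{\lambda_L(b)}-\frac v{\lambda_L(v)}\right)\mod\ZZ(\mft).
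\]
Here $\lambda_L\in\mft^*$ is the character whose kernel in $T$ is the stabilizer of $L$, with $\lambda_L(b)>0$, and $\exp X$, $X\in\mft_L$, acts on the normal space with eigenvalues $e^{2\pi\sqrt{-1}\alpha_j^L(X)}$.
\end{enumerate}
\end{thmintro}

Part (2) applies to every Sasakian manifold with $\dim T=m+1$, because the stabilizers of a toric contact manifold are connected \cite[Lemma 3.13]{Lerman}.

\begin{org}
Section~\ref{sec:integral} introduces integral classes and equivariant characters. The general formula is stated in Section~\ref{sec:formula} and proved in Section~\ref{sec:proof}. Section~\ref{sec:flows} treats flows. Section~\ref{sec:ex} contains the proof of Theorem~\ref{intro:3} and the examples.
\end{org}

\section{Integral equivariant basic cohomology}\label{sec:integral}

\subsection{Torus models}

Throughout, $M$ is closed, connected and oriented, and $\F$ is an oriented Killing foliation.

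\begin{defn}
A \emph{torus model} of $\F$ consists of
\begin{enumerate}
\item a compact connected orbifold $O$ with an effective action of a torus $T$,
\item a subspace $\mfh\subset\mft$ of dimension $r\ge1$ which acts locally freely and generates a dense subgroup,
\item a smooth orbifold map $\Upsilon:M\to O$, transverse to the $\mfh$-orbits, which pulls their foliation back to $\F$ and induces an equivalence of holonomy pseudogroups.
\end{enumerate}
\end{defn}

\begin{thm}[{Haefliger-Salem \cite[Section 3]{HS}, see also \cite{CT}}]\label{thm:HS}
If $\F$ has a nonclosed leaf, then it has a torus model in which $\exp\mfh$ is contractible.
\end{thm}

For the flow of a Killing field $b$ we take $O=M$ and $\mfh=\RR b$. We fix a torus model. Then $\dim O=q+r$ and $\mfa=\mft/\mfh$. The closed leaves are the preimages $L=\Upsilon^{-1}(\bar L)$ of the $r$-dimensional $T$-orbits $\bar L$. The union $C$ of these orbits is a closed suborbifold, since each of its components is a component of the fixed set of a subtorus.

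We orient $\mfh$. On $M$ and $O$ the leaf orientation precedes the transverse one, and on $O$ the orientation of $C$ precedes that of its normal bundle. Integrals over suborbifolds are weighted by the inverse orders of the local groups of $O$.

Elements of $\mft$ are identified with their fundamental vector fields. The Cartan complex consists of the polynomial maps $\sigma:\mft\to\Omega(O)^T$, with $(d_T\sigma)(x)=d_x(\sigma(x))$ and $d_x=d-\iota_x$. Let $\mfk\subset\mft$ act locally freely. A form is \emph{$\mfk$-horizontal} if it is annihilated by $\iota_y$ for all $y\in\mfk$. We call $\sigma$ \emph{$\mfk$-basic} if it factors through $\mft/\mfk$ and has $\mfk$-horizontal values.

By Cartan's theorem \cite[Section 4.6]{GS}, the inclusion of the $\mfk$-basic forms into the Cartan complex is a quasi-isomorphism. This also holds with compact supports in an invariant open set. The $\mfh$-basic forms make up the equivariant basic complex of $\F$, so that $H_\mfa(M,\F)=H_T(O;\RR)$.

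\subsection{Equivariant differential characters}

From now on $\Lambda$ denotes any subring of $\QQ$ in which the orders of the local groups are invertible. Then $O$ satisfies Poincar\'e duality and the Thom isomorphism over $\Lambda$. We use normalized singular chains whose simplices lift smoothly to the frame bundle of $O$. By the usual subdivision argument they compute the homology of the underlying space.

A \emph{character} of degree $i$ is a homomorphism from $(i-1)$-cycles to $\RR/\Lambda$ whose value on a boundary $\partial Y$ is the integral over $Y$ of an $i$-form, its curvature. It has a class in $H^i(\,\cdot\,;\Lambda)$. We use the following facts \cite{CS,BaBe}.
\begin{itemize}
\item A class and a closed form with the same real class come from a character.
\item The characters with zero class are the characters $\triv(\beta)$ given by integration of forms $\beta$.
\item The flat characters form $H^{i-1}(\,\cdot\,;\RR/\Lambda)$.
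\item There is a graded commutative product with $\triv(\beta)*\hat\sigma=\triv(\beta\wedge\curv\hat\sigma)$. On flat characters, multiplication by $\hat\sigma$ is up to sign the cup product with its class. The compactly supported characters of an open set form a module, compatibly with extension by zero.
\end{itemize}

Let $t_i$ be the coordinates on $\mft$. Let $E$ be a product of $\dim T$ spheres of large odd dimension, with the standard free $T$-action and connection forms $\theta_i$. Put $O_T=(E\times O)/\big((ge,x)\sim(e,gx)\big)$. The Chern-Weil map
\[
\CW(\sigma)=\prod_i(1+\theta_i\wedge\iota_i)\,\sigma|_{t=-d\theta}
\]
is a chain map from the Cartan complex to $\Omega(O_T)$. It induces the equivariant de Rham isomorphism in all degrees that we use.

An \emph{equivariant character} is a character $\tilde\sigma$ on $O_T$ together with a closed equivariant form $\sigma$, its \emph{equivariant curvature}, such that $\curv\tilde\sigma=\CW(\sigma)$; compare \cite{KT}. We write $\hat\sigma$ for its restriction to a fibre $O$. Every class in $H_T(O;\Lambda)$ is the class of an equivariant character with $\mfk$-basic curvature. We call this a \emph{$\mfk$-basic refinement}.

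\begin{lemma}\label{lem:diff}
Two $\mfk$-basic refinements of one class satisfy $\tilde\sigma_1-\tilde\sigma_0=\triv(\CW\gamma)$, where $\gamma$ is $\mfk$-basic and $d_T\gamma=\sigma_1-\sigma_0$. In particular $\hat\sigma_1-\hat\sigma_0=\triv(\gamma(0))$.
\end{lemma}

\begin{proof}
Choose a $\mfk$-basic primitive $\gamma'$ of $\sigma_1-\sigma_0$. The character $\tilde\sigma_1-\tilde\sigma_0-\triv(\CW\gamma')$ has zero class and zero curvature, so it comes from a real cohomology class. Add a $\mfk$-basic representative of this class to $\gamma'$.
\end{proof}

\section{A localization formula for differential characters}\label{sec:formula}

\subsection{Integration against a character}

Let $\hat\eta$ be a character on $M$ with curvature $\omega$, and let $\sigma\in H_T(O;\Lambda)$. We treat two cases together:
\begin{itemize}
\item[(I)] $\hat\eta$ is relatively flat of degree $p+1$, and $\deg\sigma=q$;
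\item[(II)] $\hat\eta$ is arbitrary of degree $p-1$, and $\deg\sigma=q+2$.
\end{itemize}
For any character $\hat\tau$ on $O$ of the degree of $\sigma$, put $I(\hat\tau)=(\hat\eta*\Upsilon^*\hat\tau)(M)$. Then $I(\triv\beta)=(-1)^{p+1}\int_M\omega\wedge\Upsilon^*\beta$. In both cases this vanishes if $\beta$ is $\mfh$-horizontal. By Lemma~\ref{lem:diff} the following is well defined.

\begin{defn}
We put $\langle\hat\eta,\sigma\rangle=I(\hat\sigma)\in\RR/\Lambda$, where $\tilde\sigma$ is an $\mfh$-basic refinement of $\sigma$.
\end{defn}

In case (I) we have $\langle\triv\eta,\sigma\rangle\equiv\int_M\eta\wedge\sigma$. In case (II) the character $\Upsilon^*\hat\sigma$ is flat, and the pairings are its values on the classes in $H_{q+1}(M;\Lambda)$.

\begin{lemma}\label{lem:push}
There are a closed invariant form $\bar\omega$ on $O$, a $\Lambda$-cycle $z$ in $O$, and a real linear functional $B$ on closed forms, such that $I(\hat\tau)\equiv\hat\tau(z)+B(\curv\hat\tau)$ for all $\hat\tau$, and
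\begin{equation}\label{eq:push}
(-1)^{p+1}\int_M\omega\wedge\Upsilon^*\beta=(-1)^{r+1}\int_O\bar\omega\wedge\beta=\int_z\beta+B(d\beta)
\end{equation}
for all invariant $\beta$. The degree of $\bar\omega$ is $r+1$ in case (I) and $r-1$ in case (II).
\end{lemma}

\begin{proof}
The map $T\times M\to O$, $(g,x)\mapsto g\Upsilon(x)$, is a proper submersion. Up to sign, let $\bar\omega$ be the fibre integral of the product of $\omega$ and the normalized Haar form. This gives the first equality.

Let $z$ be the image of a cycle which is Poincar\'e dual to the class of $\hat\eta$, with the sign for which $I(\hat\tau)=\hat\tau(z)$ for flat $\hat\tau$. Then $I(\hat\tau)-\hat\tau(z)$ depends only on $\curv\hat\tau$. Define $B$ on exact forms by $B(d\beta)=(-1)^{p+1}\int_M\omega\wedge\Upsilon^*\beta-\int_z\beta$; the right hand side vanishes for closed $\beta$. The group of curvature forms is the direct sum of the exact forms and a free $\Lambda$-module, a basis of which is a basis of real cohomology. Extend $B$ by choosing real lifts on this basis.
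\end{proof}

\subsection{The moment map}

For $w=x_1\wedge\dots\wedge x_i\in\bigwedge^i\mft$ put $\iota_w=\iota_{x_i}\cdots\iota_{x_1}$. If $w$ vanishes nowhere on $O$, let $\chi_w$ be an invariant $i$-form with $\iota_w\chi_w=1$. For a closed leaf $L$, let $\lambda_L\in\bigwedge^r\mft^*$ be given by the invariant volume form of $\bar L$ with integral $1$. Thus $\int_{\bar L}\chi_w=1/\lambda_L(w)$ when $i=r$.

\begin{defn}\label{def:ham}
In case (I), $\hat\eta$ is \emph{Hamiltonian} if the closed $1$-form $\iota_w\bar\omega$ is exact for all $w\in\bigwedge^r\mft$. A \emph{moment map} is then a map $\mu:O\to\bigwedge^r\mft^*$ with
\[
d\mu(w)=(-1)^r\iota_w\bar\omega .
\]
It is $T$-invariant, as $O$ is compact. If $C\ne\emptyset$, we fix the additive constant by choosing a closed leaf $L_0$ and a real lift $l_0$ of $\hat\eta(L_0)$, and requiring $\mu|_{\bar L_0}=l_0\lambda_{L_0}$. For every closed leaf we put $l_L(w)=\mu|_{\bar L}(w)/\lambda_L(w)$. In case (II) we impose no condition and put $\mu=0$.
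\end{defn}

\begin{prop}\label{prop:ham}
A relatively flat character is Hamiltonian if $\omega$ is exact, if $r=1$, or if $b_1(M)=0$ and the model is that of Theorem~\ref{thm:HS}.
\end{prop}

\begin{proof}
If $\omega$ is exact, then $\bar\omega$ has an invariant primitive. If $r=1$, the linear map $\mft\to H^1(O;\RR)$, $x\mapsto[\iota_x\bar\omega]$, is rational, because $[\bar\omega]$ is dual to $\pm[z]$. It vanishes on $\mfh$ by \eqref{eq:flat} below, so it is zero by density. In the last case $\pi_1^{\rm orb}(O)$ is the fundamental group of the holonomy pseudogroup, because $\exp\mfh$ is contractible. This is a quotient of $\pi_1(M)$, so $b_1(O)=0$.
\end{proof}

Here we used that, in case (I),
\begin{equation}\label{eq:flat}
\iota_w\bar\omega=0\qquad\text{for }w\in{\textstyle\bigwedge^r}\mfh .
\end{equation}
Indeed, for every invariant form $\phi$ the form $\iota_w\phi$ is $\mfh$-horizontal, so that $\int_O\iota_w\bar\omega\wedge\phi=\pm\int_O\bar\omega\wedge\iota_w\phi=0$.

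\subsection{The localization formula}

Consider vectors $u_0,\dots,u_{2r}\in\mft$ such that $u_1,\dots,u_r$ is a basis of $\mfh$. For $0\le j\le r$ put $w_j=u_{j+1}\wedge\dots\wedge u_{j+r}$, and let $\mfh_j$ be the corresponding subspace. We call the sequence \emph{generic} if each $w_j$ vanishes nowhere on $O$, and each $u_j\wedge w_j$ vanishes nowhere on $O\setminus C$. This is a nonempty Zariski open condition on $u_0,u_{r+1},\dots,u_{2r}$: there are finitely many isotropy algebras, they meet $\mfh$ trivially, and outside $C$ they have codimension greater than $r$.

Let $\sigma_j$ be an $\mfh_j$-basic representative of $\sigma$, and let $e_j$ be the restriction to $C$ of an $\mfh_j$-basic equivariant Thom form of $C$. The function $\mu(w_0)$ is constant by \eqref{eq:flat}. Put
\[
R_0=\mu(w_0)\int_C\chi_{w_0}\wedge\frac{\sigma_0(u_0)}{e_0(u_0)} .
\]
For $1\le j\le r$ write $b=u_j$, $v=u_{j+r}$ and $k=u_{j+1}\wedge\dots\wedge u_{j+r-1}$, and let $\mfk$ be the subspace given by $k$. If $r=1$, then $k=\chi_k=1$. Choose invariant $\mfk$-horizontal $1$-forms $\theta_b,\theta_v$ with $\theta_b(b)=\theta_v(v)=1$. Put
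\begin{align*}
m(x)&=\mu(k\wedge x),&\kappa(x)&=(-1)^{r-1}\iota_k\bar\omega-m(x),\\
\Psi_v&=\theta_v\wedge(d\theta_v-1)^{-1},&\kappa_b&=\kappa-d_T(m(b)\theta_b),
\end{align*}
and
\[
R_j=\int_C\chi_k\wedge\Psi_v\wedge\frac{\kappa_b(v)\wedge\sigma_{j-1}(v)}{e_{j-1}(v)} .
\]

\begin{defn}
Let $A$ be a ring with $\Lambda\subset A\subset\RR$. Vectors $v_1,\dots,v_r\in\mft_\ZZ\otimes A=H_1(T;A)$ are \emph{$A$-free} if for every $x\in O$ the map $A^r\to H_1(Tx;A)$ which they define is split injective.
\end{defn}

\begin{thm}[Localization formula for differential characters]\label{thm:main}
Let $\hat\eta$ and $\sigma$ be as in (I), with $\hat\eta$ Hamiltonian, or as in (II). If $u_0,\dots,u_{2r}$ is generic and $u_{r+1},\dots,u_{2r}$ are $A$-free, then
\[
\langle\hat\eta,\sigma\rangle\equiv R_0+R_1+\dots+R_r\mod A .
\]
\end{thm}

\begin{cor}\label{cor:exact}
Let $u_0,\dots,u_{2r}$ be generic, and put $v=(u_{r+1},\dots,u_{2r})$.
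\begin{enumerate}
\item If $v$ is rational, then the formula holds modulo $\QQ$.
\item If the exceptional primes are invertible in $\Lambda$ and the coordinates of $v$ are algebraically independent, then it holds modulo $\Lambda(v)$. These congruences determine $\langle\hat\eta,\sigma\rangle$ in $\RR/\Lambda$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) the vectors are $\QQ$-free because $w_r$ vanishes nowhere. For (2), note that the kernel of $H_1(T;\ZZ/\ell)\to H_1(Tx;\ZZ/\ell)$ is $T[\ell]\cap T_x$. If $\ell$ is not exceptional, this map has rank at least $r$. Hence some $r\times r$ minor of the map $\Lambda(v)^r\to H_1(Tx;\Lambda(v))$ is an integer polynomial in $v$ which is not divisible by $\ell$. Every minor is an integer times a unit of $\Lambda(v)$. So the minors generate the unit ideal, and the map splits. Finally, $\Lambda(v)\cap\Lambda(v')=\Lambda$ if $v$ and $v'$ are jointly algebraically independent.
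\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:1}]
On an orbit $\bar L$, an $\mfh_j$-basic form is a polynomial on $\mft/\mfh_j\cong\mft_L$. The function $i_L^*\sigma/e_L$ on $\mft_L$ is homogeneous of degree $0$. So the quotient of $\sigma$ and $e$ in $R_j$ equals $(i_L^*\sigma/e_L)(X_{L,j})$. Its coefficient in $R_0$ is $l_L(w_0)$. For $j\geq1$ we have on $\bar L$
\[
\Psi_v\wedge\kappa_b(v)=-\theta_v\big(m(b)\theta_b(v)-m(v)\big)=m(v)\theta_v-m(b)\theta_b,
\]
so the coefficient is $l_L(w_j)-l_L(w_{j-1})$. Apply Corollary~\ref{cor:exact}(2) at a point $v$ which is algebraically independent over the field generated by the coefficients of both sides. This gives the congruence of rational functions.
\end{proof}

\begin{rem}\label{rem:GNT}
Let $\hat\eta=\triv\eta$ with $\eta$ relatively closed. Define the invariant form $\bar\eta$ by $\int_O\bar\eta\wedge\beta=\int_M\eta\wedge\Upsilon^*\beta$ for invariant $\beta$. Then $\bar\omega=d\bar\eta$, and testing with shrinking Thom forms gives $\int_{\bar L}\bar\eta=\int_L\eta$. So we can take $\mu(w)=\iota_w\bar\eta$, and $l_L=\int_L\eta$. The form $\kappa_b$ has the $\mfh_{j-1}$-basic primitive $\iota_k\bar\eta-m(b)\theta_b$, and integration by parts gives $R_j=0$ for $j\ge1$. Thus $\int_M\eta\wedge\sigma\equiv R_0$ modulo $\QQ$. This holds for all real multiples of $\eta$, so it is an equality. By linearity it holds for all $\sigma\in H^q_\mfa(M,\F)$, which is the formula of \cite{GNT} in this degree.
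\end{rem}

\section{Proof of the localization formula}\label{sec:proof}

We pass from $\mfh=\mfh_0$ to $\mfh_r$ by exchanging one generator at a time. Each exchange changes the invariant by an integral over $C$, and at $\mfh_r$ the invariant lies in $A$. The idea of moving $\mfh$ inside $\mft$ is that of the deformations in \cite{HS,CT}.

\subsection{Some facts on integration}

Let $k$ be a nowhere vanishing decomposable multivector with subspace $\mfk$. Every top form $\Theta$ equals $\chi_k\wedge\iota_k\Theta$. Hence, for any form $\zeta$, invariant $\mfk$-horizontal $\beta$ and $x\in\mft$,
\begin{equation}\label{eq:stokes}
\int_O\zeta\wedge\beta=\int_O\chi_k\wedge\iota_k\zeta\wedge\beta,\qquad\int_O\chi_k\wedge d_x\beta=0 .
\end{equation}
The second identity follows from Stokes' theorem, because $\iota_kd\chi_k=0$ and $\iota_x\beta$ has no component of the top horizontal degree.

The next lemma is the classical localization argument \cite{AB,BV}, in the form in which we need it.

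\begin{lemma}\label{lem:loc}
Let $\mfh'\subset\mft$ be $r$-dimensional and act locally freely. Let $x\in\mft$ be nowhere tangent to the $\mfh'$-orbits outside $C$. Let $e$ be the restriction to $C$ of an $\mfh'$-basic Thom form $\Phi$. If a form $\alpha$ satisfies $\int_O\alpha\wedge d_x\beta=0$ for all invariant $\mfh'$-horizontal $\beta$, then
\[
\int_O\alpha=\int_C\frac{\alpha}{e(x)} .
\]
\end{lemma}

\begin{proof}
On each component of $C$, the degree zero part of $e(x)$ is the product of the normal weights, evaluated on the projection of $x$ along $\mfh'$ to the isotropy algebra. It is nonzero by the assumption on $x$, so $e(x)$ is invertible.

Let $\pi:U\to C$ be an invariant tubular neighbourhood containing the support of $\Phi$. The form $\zeta=1-\Phi(x)\wedge\pi^*e(x)^{-1}$ is $d_x$-closed and pulls back to zero on $C$. The homotopy operator $K$ of the radial retraction anticommutes with all $\iota_y$, $y\in\mft$. So $\zeta=d_xK\zeta$ on $U$, and $K\zeta$ is invariant and $\mfh'$-horizontal. For an invariant cutoff function $f$, the form $\zeta'=\zeta-d_x(fK\zeta)$ vanishes near $C$. On $O\setminus C$ choose an invariant $\mfh'$-horizontal $1$-form $\vartheta$ with $\vartheta(x)=1$. Then $\zeta'=d_x(\vartheta\wedge(d_x\vartheta)^{-1}\wedge\zeta')$. It follows that
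\[
\int_O\alpha=\int_O\alpha\wedge\Phi(x)\wedge\pi^*e(x)^{-1}.
\]
Shrinking $\Phi$ by fibrewise dilations does not change $e$, and the right hand side then tends to $\int_C\alpha/e(x)$.
\end{proof}

\subsection{Exchanging one generator}

Choose refinements $\tilde\sigma_j$ with equivariant curvatures $\sigma_j$, and put
\[
I_j(\sigma)=I(\hat\sigma_j)-\int_O\mu(w_j)\,\chi_{w_j}\wedge\sigma_j(0)\ \in\RR/\Lambda .
\]
The integral does not depend on the choice of $\chi_{w_j}$, and it is unchanged if $w_j$ is rescaled.

We use the notation in the definition of $R_j$. The definition of $\mu$ gives $dm(x)=-\iota_x\kappa(0)$. So $\kappa$ is closed and $\mfk$-basic, and $\kappa_b$ is $\mfh_{j-1}$-basic. Likewise $\kappa_v=\kappa-d_T(m(v)\theta_v)$ is $\mfh_j$-basic. By \eqref{eq:push} and \eqref{eq:stokes}, every invariant $\mfk$-horizontal form $\gamma$ of degree $\deg\sigma-1$ satisfies
\begin{equation}\label{eq:triv}
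I(\triv\gamma)\equiv\int_z\gamma+B(d\gamma)=\int_O\chi_k\wedge\kappa(0)\wedge\gamma .
\end{equation}
Suppose that also $\iota_v\gamma=0$. Then $\kappa(0)\wedge\gamma=\theta_v\wedge\iota_v\kappa(0)\wedge\gamma=dm(v)\wedge\theta_v\wedge\gamma$, and $d\theta_v\wedge\gamma=0$ for degree reasons. Integration by parts gives
\begin{equation}\label{eq:exact}
\int_z\gamma+B(d\gamma)=\int_O\mu(w_j)\,\chi_{w_j}\wedge d\gamma .
\end{equation}
The same argument with $b$ in place of $v$ covers the index $0$. By Lemma~\ref{lem:diff}, each $I_j(\sigma)$ therefore depends only on the class $\sigma$.

\begin{prop}\label{prop:step}
Modulo $\Lambda$ we have $\langle\hat\eta,\sigma\rangle-I_0(\sigma)\equiv R_0$, and $I_{j-1}(\sigma)-I_j(\sigma)\equiv R_j$ for $1\le j\le r$.
\end{prop}

\begin{proof}
The first difference is $\mu(w_0)\int_O\chi_{w_0}\wedge\sigma_0(u_0)$. Lemma~\ref{lem:loc} applies to it by \eqref{eq:stokes}.

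For the second, note that $\tilde\sigma_{j-1}$ and $\tilde\sigma_j$ are both $\mfk$-basic. Let $\gamma$ be given by Lemma~\ref{lem:diff}, so that $d_T\gamma=\sigma_j-\sigma_{j-1}$. Consider the $\mfk$-basic form of degree $q+1$
\[
\beta=-\kappa\wedge\gamma-m(b)\,\theta_b\wedge\sigma_{j-1}+m(v)\,\theta_v\wedge\sigma_j .
\]
By \eqref{eq:triv},
\[
I_{j-1}(\sigma)-I_j(\sigma)\equiv\int_O\chi_k\wedge\beta(0)=\int_O\chi_k\wedge\beta(v).
\]
We have $d_T\beta=\kappa_b\wedge\sigma_{j-1}-\kappa_v\wedge\sigma_j$. The last term is $\mfh_j$-basic. So its value at $v$ equals its value at $0$, which is an $\mfh_j$-horizontal $(q+2)$-form and hence zero. Put $c=\kappa_b(v)\wedge\sigma_{j-1}(v)$. Since $d_v\Psi_v=1$, we get $\beta(v)=\Psi_v\wedge c+d_v(\Psi_v\wedge\beta(v))$. Thus
\[
I_{j-1}(\sigma)-I_j(\sigma)\equiv\int_O\chi_k\wedge\Psi_v\wedge c .
\]
If $\beta'$ is invariant and $\mfh_{j-1}$-horizontal, then \eqref{eq:stokes} gives
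\begin{equation}\label{eq:test}
\int_O\chi_k\wedge\Psi_v\wedge c\wedge d_v\beta'=\pm\int_O\chi_k\wedge c\wedge\beta'=0,
\end{equation}
because $c\wedge\beta'$ is $\mfh_{j-1}$-horizontal and so has no component of degree $q+1$. Now Lemma~\ref{lem:loc}, with $\mfh'=\mfh_{j-1}$ and $x=v$, gives $R_j$.
\end{proof}

\subsection{Chains on the quotient by an $A$-free subspace}

Write $v_i=u_{r+i}$ and $w=w_r$. The $v_i$ need not generate a closed subgroup, so there may be no quotient space $O/\mfh_r$. We construct a chain complex which behaves like that of a closed oriented $q$-dimensional quotient. It is a variant of the singular Cartan model \cite{GKM,Franz}.

Let $s_i$ be the operator which sweeps a chain around the $i$-th circle factor of $T$, defined by the shuffle product. These operators have square zero, and they anticommute with each other and with $\partial$. For $x\in\mft_\ZZ\otimes A$ put $s_x=\sum t_i(x)s_i$, and let $s_w=s_{v_1}\cdots s_{v_r}$. For invariant forms $\beta$ we have $\int_{s_xY}\beta=\int_Y\iota_x\beta$.

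Let $D_i$ consist of the families $Y=(Y_\alpha)_{\alpha\in\mathbb N^r}$ with $Y_\alpha\in C_{i-2|\alpha|}(O;A)$. Put
\[
(\partial Y)_\alpha=\partial Y_\alpha-\sum_js_{v_j}Y_{\alpha+1_j},
\]
where $1_j$ is the $j$-th unit vector. The families supported at $\alpha=0$ form the subcomplex $C_*(O;A)$.

\begin{lemma}\label{lem:borel}
In degrees at most $q+2$, the fibre inclusion extends to a chain map $D\to C_*(O_T;A)$, $Y\mapsto\tilde Y$, such that $\int_{\tilde Y}\CW(\tau)=\int_{Y_0}\tau(0)$ for all $\mfh_r$-basic $\tau$.
\end{lemma}

\begin{proof}
We have $D=C_*(O;A)\otimes A[y_1,\dots,y_r]^\vee$, where $\vee$ denotes the graded dual. The transpose of the substitution $t=\sum y_jv_j$ is a chain map from $D$ to the complex $D'$ defined in the same way by the basis of $\mft_\ZZ$.

In a sphere of large dimension choose a point $\epsilon_0$ and, inductively, $2i$-chains $\epsilon_i$ with $\partial\epsilon_i=-s\epsilon_{i-1}$. By Stokes' theorem $\int_{\epsilon_i}(-d\theta)^i=1$. Their products are chains $\epsilon_\alpha$ in $E$. In $O_T$ we have $(s_i\epsilon_\alpha)\times Y=\epsilon_\alpha\times s_iY$. So $Y\mapsto\sum\epsilon_\alpha\times Y_\alpha$ is a chain map on $D'$.

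For $\tau=\sum t^\alpha\tau_\alpha$ we have $\int_{\epsilon_\alpha\times Y}\CW(\tau)=\int_Y\tau_\alpha$, since a term with a factor $\theta_i$ has odd degree on the $i$-th sphere. Hence for $Y\in D$ the integral $\int_{\tilde Y}\CW(\tau)$ is the pairing of $Y$ with the polynomial $\tau(\sum y_jv_j)$. If $\tau$ is $\mfh_r$-basic, this polynomial is the constant $\tau(0)$.
\end{proof}

\begin{lemma}\label{lem:gysin}
The map $H_i(D)\to H_{i+r}(O;A)$, $[Y]\mapsto[s_wY_0]$, is bijective for $i\ge q$ and injective for $i=q-1$.
\end{lemma}

\begin{proof}
We first show that $H_i(D)=0$ for large $i$. For this we may use continuous chains, so that $D$ is defined for every $T$-space. The space $O$ is a finite $T$-CW complex, by \cite{Illman} applied to its frame bundle. So it suffices to consider one orbit $Tx$. Filter $D$ by $|\alpha|$. This gives a spectral sequence starting from $\bigwedge H_1(Tx;A)\otimes A[y]^\vee$, with the Koszul differential defined by exterior multiplication with the $v_j$. By $A$-freeness, $H_1(Tx;A)=A^r\oplus P$, with the $v_j$ as basis of $A^r$. The Koszul homology is then $\bigwedge P$, placed at $\alpha=0$, and this is bounded.

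Let $D^j\subset D$ be the complex defined by $v_1,\dots,v_j$. The shift $Y\mapsto(Y_{\alpha+1_j})_\alpha$ is a surjective chain map of $D^j$ of degree $-2$, with kernel $D^{j-1}$. We obtain exact sequences
\[
H_{i+2}(D^j)\longrightarrow H_i(D^j)\overset{\delta}{\longrightarrow}H_{i+1}(D^{j-1})\longrightarrow H_{i+1}(D^j),
\]
where $\delta Y=(-s_{v_j}Y_\alpha)_{\alpha_j=0}$. Suppose that the homology of $D^j$ has top degree $n_j<\infty$. Then $\delta$ is bijective for $i\ge n_j$ and injective for $i=n_j-1$. In particular $n_{j-1}=n_j+1$. Since $n_r<\infty$ and $n_0=q+r$, we get $n_r=q$. The map in the statement is, up to sign, the composition of the $r$ maps $\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:step} it remains to show that $I_r(\sigma)\equiv0$ modulo $A$.

We claim that $z=\partial Y$ for some $Y\in D$. In case (II) this holds because $H_{q+1}(D)=0$. In case (I), let $\phi$ be a closed invariant form. By \eqref{eq:push},
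\[
\int_{s_wz}\phi=\int_z\iota_w\phi=\pm\int_O\iota_w\bar\omega\wedge\phi=0,
\]
because $\hat\eta$ is Hamiltonian. The module $H_{q+r-1}(O;A)\cong H^1(O;A)$ embeds into its real counterpart. So $[s_wz]=0$, and the claim follows from Lemma~\ref{lem:gysin}.

The character $\tilde\sigma_r$ is the reduction of a real cochain whose coboundary differs from $\CW(\sigma_r)$ by a $\Lambda$-cocycle. We evaluate this coboundary on $\tilde Y$. By Lemma~\ref{lem:borel} we get $\hat\sigma_r(z)\equiv\int_{Y_0}\sigma_r(0)$ modulo $A$. Hence
\begin{equation}\label{eq:J}
I_r(\sigma)\equiv J(\sigma_r(0))\mod A,\qquad J(\beta)=\int_{Y_0}\beta+B(\beta)-\int_O\mu(w)\chi_w\wedge\beta .
\end{equation}
In case (II) we have $\sigma_r(0)=0$, and the proof is complete.

In case (I), $J$ is a real linear functional on invariant $\mfh_r$-horizontal $q$-forms. If $\gamma$ is invariant and $\mfh_r$-horizontal, then $\int_{Y_0}d\gamma=\int_z\gamma$, so $J(d\gamma)=0$ by \eqref{eq:exact}. If $\int_O\chi_w\wedge\beta=0$, then $\chi_w\wedge\beta=d\phi$ with $\phi$ invariant. Thus $\beta=\pm d\iota_w\phi$ and $J(\beta)=0$. Therefore there is a real number $J_0$ with
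\[
J(\beta)=J_0\int_O\chi_w\wedge\beta .
\]
If $C=\emptyset$, then $\int_O\chi_w\wedge\sigma_r(0)=0$ by Lemma~\ref{lem:loc} with $x=u_r$, and we are done. In general, Lemma~\ref{lem:gysin} gives a cycle $F\in D_q$ with $[s_wF_0]=[O]$. So
\[
\int_O\chi_w\wedge\sigma_r(0)=\int_{F_0}\sigma_r(0)=\int_{\tilde F}\CW(\sigma_r)\in A .
\]
It remains to show that $J_0\in A$ when $C\neq\emptyset$.

Let $\tau\in H^q_T(O;\Lambda)$ be the equivariant Thom class of the orbit $\bar L_0$. Let $\tau_\varepsilon$ be the family of $\mfh_r$-basic Thom forms obtained by shrinking one of them. Refine them by characters which are compactly supported near $\bar L_0$. A tubular neighbourhood $U$ of $L_0$ in $M$ has $H^{p+1}(U;\Lambda)=0$, so $\hat\eta|_U=\triv(\eta_U)$ for some form $\eta_U$. For small $\varepsilon$ it follows that
\[
I_r(\tau)\equiv\int_U\eta_U\wedge\Upsilon^*\tau_\varepsilon(0)-\int_O\mu(w)\chi_w\wedge\tau_\varepsilon(0)\mod\Lambda .
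\]
The right hand side is continuous in $\varepsilon$ and constant modulo $\Lambda$, hence constant. Its limit as $\varepsilon\to0$ is $\int_{L_0}\eta_U-l_0\in\Lambda$. So \eqref{eq:J}, applied to $\tau$, gives
\[
J_0/\lambda_{L_0}(w)=J_0\int_O\chi_w\wedge\tau_\varepsilon(0)\in A .
\]
The number $\lambda_{L_0}(w)$ is the order of a local group times the determinant of $A^r\to H_1(\bar L_0;A)$, so it lies in $A$. Hence $J_0\in A$. \qed

\section{Localization on Killing flows}\label{sec:flows}

\subsection{The terms of the formula}

In this section $O=M$ has dimension $n$, $\mfh=\RR b$ and $\Lambda=\ZZ$. We identify $H^*(BT;\ZZ)$ with $\ZZ[\mft]$. The form $e(\nu C)$ is the restriction of an $\mfh$-basic Thom form.

Let $\tilde c$ be an equivariant character of degree $n+1+2i$. Its integral along the fibres of $M_T\to E/T$ is a character of degree $2i+1$ \cite{BaBe}. This is flat, since the equivariant form $\int_Mc$ on a point has odd degree. So we obtain
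\[
\int_M\tilde c\in H^{2i}(BT;\RR/\ZZ)\subset\RR[\mft]/\ZZ[\mft]\subset\RR(\mft)/\ZZ(\mft),
\]
where the last inclusion is Gauss's lemma. For $i=0$ this element is $\hat c(M)$.

For a coefficient system $G$ and an invariant subset $N$ put $\mathcal H(N;G)=\ZZ(\mft)\otimes_{\ZZ[\mft]}H_T(N;G)$. Then $\mathcal H(\mathrm{pt};\QQ/\ZZ)=\QQ(\mft)/\ZZ(\mft)$.

A character of $T$ which is trivial on $T_x$ vanishes in the equivariant cohomology of a tube around $Tx$. As there are no fixed points, a finite product of nonzero characters vanishes in $H_T(M;\ZZ)$. Write it as an integer times a primitive polynomial $P$. In particular $\mathcal H(M;\QQ)=0$. So the Bockstein map
\[
\mathcal H(M;\QQ/\ZZ)\longrightarrow\mathcal H(M;\ZZ),
\]
with the sign for which it sends a flat character to its class, is an isomorphism. We define $c_\ell$ as the $\ell$-primary component of the preimage of the class of $\tilde c$.

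Let $G_\ell$ be the $\ell$-primary part of $\QQ/\ZZ$. If $M_\ell$ is not orientable, the Euler class $e(\nu M_\ell)$ and the integral over $M_\ell$ are taken with twisted coefficients. The following is a standard form of localization at a prime; compare \cite[Section III.3]{tD}.

\begin{lemma}\label{lem:ell}
Multiplication by $e(\nu M_\ell)$ is invertible on $\mathcal H(M_\ell;G_\ell)$, and $\int_My=\int_{M_\ell}y/e(\nu M_\ell)$ for all $y\in\mathcal H(M;G_\ell)$.
\end{lemma}

\begin{proof}
A polynomial which is not divisible by $\ell$ acts invertibly on $\mathcal H(\,\cdot\,;G_\ell)$. If $x\notin M_\ell$, some character of $T$ is trivial on $T_x$ but not on $T[\ell]$, and so is not divisible by $\ell$. The set $M\setminus M_\ell$ retracts equivariantly onto a compact set. Hence $\mathcal H(M\setminus M_\ell;G_\ell)=0$, and the Gysin map $i_*$ of $M_\ell\subset M$ is an isomorphism.

The composition $i^*i_*$ is multiplication by $e(\nu M_\ell)$. Up to sign, $e(\nu M_\ell)^2$ is the top Chern class of $\nu M_\ell\otimes\CC$. On a tube in $M_\ell$ this is a product of characters of $T$ which are nontrivial on $T[\ell]$. So it acts invertibly on every invariant open subset of the tube, and on $M_\ell$ by Mayer-Vietoris. Thus $y=i_*(i^*y/e(\nu M_\ell))$.
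\end{proof}

\subsection{Proof of Theorem~\ref{intro:2}}

The polynomial $P$ defines an equivariant character $\tilde P$ of a point. The class of $\tilde P*\tilde c$ has finite order, so it is the class of a flat character $y\in H_T(M;\QQ/\ZZ)$. By definition $y/P=\sum_\ell c_\ell$. Lemma~\ref{lem:diff} with $\mfk=0$ gives
\[
\tilde P*\tilde c=y+\triv(\CW\gamma),\qquad d_T\gamma=Pc .
\]
Integrating over $M$ we find $P\int_M\tilde c\equiv\int_My+\int_M\gamma$ modulo $\ZZ[\mft]$. For generic $v$, the identity $d_v\Psi_v=1$ gives
\[
\int_M\gamma(v)=P(v)\int_M\Psi_v\wedge c(v)=P(v)\int_C\Psi_v\wedge\frac{c(v)}{e(\nu C)(v)} .
\]
The second equality is Lemma~\ref{lem:loc}. Its hypothesis holds as in \eqref{eq:test}, because $c(v)$ is $d_v$-closed and $\mfh$-horizontal. We divide by $P$, which is a unit of $\ZZ(\mft)$, and apply Lemma~\ref{lem:ell}. This proves the formula.

Suppose now that $x\in M_\ell$. The characters of the torus $Tx=T/T_x$ are divisible by $\ell$ as characters of $T$. So the transgression $H^1(Tx;\ZZ/\ell)\to H^2(BT;\ZZ/\ell)$ is zero, and a basis of $H^1(Tx;\ZZ/\ell)$ extends equivariantly. The product of the extensions has integral $1$ over $Tx$, for a suitable basis. Its Gysin image in $H^n_T(M;\ZZ/\ell)$ defines, through $\ZZ/\ell\subset\RR/\ZZ$, an equivariant character with $c=0$ and $\int_M\tilde c=1/\ell$. For this character the sum over the primes is nonzero. \qed

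\begin{rem}
For $\tilde c=\triv(\CW(\eta\wedge\sigma))$, with $\eta$ invariant and relatively closed, all $c_\ell$ vanish and the integral over $C$ equals $\int_C\eta\wedge\sigma/e(\nu C)$. Rescaling $\eta$, we recover \cite[Theorem 1]{GNT} in every degree.

Theorem~\ref{intro:2} also covers all pairings of type (I) for flows. Indeed, $\hat\eta$ is then a circle bundle with connection, and it is Hamiltonian by Proposition~\ref{prop:ham}. The connection preserving lifts of the elements of $T$ form an extension of $T$ by a circle, which splits. So $\hat\eta$ extends to an equivariant character $\tilde\eta$, and we can take $\tilde c=\tilde\eta*\tilde\sigma$.
\end{rem}

\section{Secondary characteristic classes and examples}\label{sec:ex}

\subsection{Proof of Theorem~\ref{intro:3}}

The normal bundle of the $\mfh$-orbits is $T$-equivariant, and its transverse Levi-Civita connection is invariant and basic. So its equivariant characteristic form $\sigma$ associated to $\varphi$ is $\mfh$-basic. The induced connection over $O_T$ has characteristic form $\CW(\sigma)$, and its Cheeger-Simons character is an $\mfh$-basic refinement $\tilde\sigma$. (If $O$ is not a manifold, form this character on the Borel construction of the frame bundle. It descends, because this space has the same $\Lambda$-cohomology.) By naturality, $\Upsilon^*\hat\sigma\equiv\hat\varphi(\F)$ modulo $\Lambda$.

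If $C=\emptyset$, then Corollary~\ref{cor:exact}(1) in case (II) shows that $\hat\varphi(\F)$ takes rational values on the finitely generated group $H_{q+1}(M;\ZZ)$. This proves (1).

For (2) we apply Theorem~\ref{intro:2} to $\tilde\sigma$. On a closed orbit $L$ we have $\int_L\Psi_v=-1/\lambda_L(v)$. The quotient $\sigma(v)/e(\nu C)(v)$ is the value of $\varphi(\alpha^L)/\prod_j\alpha^L_j$ at $v-\lambda_L(v)b/\lambda_L(b)\in\mft_L$. This function is homogeneous of degree $1$, and the formula follows. \qed

\subsection{Lens spaces}

Let $\ZZ/N$ act on $S^{2m+1}\subset\CC^{m+1}$ with weights $a_0=1,a_1,\dots,a_m$ prime to $N$, and let $M$ be the quotient. Let $\F_b$ be the weighted Hopf flow on $M$, with positive, rationally independent weights $b_0,\dots,b_m$. Its canonical bundle is nontrivial unless $N$ divides $\sum a_j$. We regard a polynomial $\varphi$ in $c_1,\dots,c_m$ as a symmetric polynomial in $m+1$ variables.

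\begin{cor}\label{cor:lens}
Let $\varphi$ have degree $m+1$, and let $a^*$ be an inverse of $a_0\cdots a_m$ modulo $N$. Then
\[
\hat\varphi(\F_b)[M]\equiv\frac1N\left(\frac{\varphi(b_0,\dots,b_m)}{b_0\cdots b_m}-a^*\varphi(a_0,\dots,a_m)\right)\mod\ZZ .
\]
\end{cor}

For $N=1$ this is the reduction modulo $\ZZ$ of the formula of Bott and Baum-Bott \cite{BB} which is reproved in \cite{GNT}.

\begin{proof}
We have $\mft=\RR^{m+1}$ and $\mft_\ZZ=\ZZ^{m+1}+\ZZ a/N$. The stabilizers are connected, so all $M_\ell$ are empty. The $k$-th closed orbit has $\lambda_k(v)=Nv_k$ and normal weights $v_j$, $j\ne k$.

Put $f(x)=\varphi(x)/(x_0\cdots x_m)$. The form $f(b-sv)\,ds/s$ has residue $f(b)$ at $0$ and $-f(v)$ at $\infty$. Its residue at $s=b_k/v_k$ is $-N$ times the $k$-th summand in Theorem~\ref{intro:3}. Hence the sum in that theorem is $(f(b)-f(v))/N$.

The linear forms $\lambda_k$ are primitive, and $\lambda_k\equiv a_k\lambda_0$ modulo $N$. Thus $f(v)=f(\lambda_0,\dots,\lambda_m)\equiv a^*\varphi(a)$ modulo $N\ZZ(\mft)$.
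\end{proof}

\subsection{Invariants which do not localize to closed leaves}

\begin{ex}\label{ex:torsion}
Let $T=T^2$, and let $T[\ell]$ act on $S^5\subset\CC^3$ through the first two coordinates. Then $T$ acts effectively and locally freely on $M=T\times_{T[\ell]}S^5$. A dense one-parameter subgroup defines a Killing flow without closed orbits. But $M_\ell\ne\emptyset$, so the proof of Theorem~\ref{intro:2} gives a pairing of type (II) with value $1/\ell$. Hence the exceptional primes have to be inverted in Corollary~\ref{cor:exact}(2).
\end{ex}

\begin{ex}\label{ex:nonham}
On $M=S^3\times T^3$, let $\F$ be the product of $\F_b$, with $b_0/b_1$ transcendental, and a minimal linear flow. Then $p=2$, $q=4$, and there are no closed leaves. The action of $T^5$ on $M$ is a torus model.

Let $\hat\eta$ be the pull-back of a character on $T^3$ whose curvature is the unit volume form. It is relatively flat. Let $\sigma$ be the pull-back of the equivariant class $c_1^2$ of the normal bundle of $\F_b$. Then $\hat\sigma$ is flat, and Corollary~\ref{cor:lens} gives
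\[
\langle\hat\eta,\sigma\rangle\equiv\pm\frac{(b_0+b_1)^2}{b_0b_1}\not\equiv0\mod\QQ .
\]
So the Hamiltonian condition cannot be omitted from Theorem~\ref{thm:main}, even for $A=\QQ$.
\end{ex}

\end{document}
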